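\documentclass[11pt,a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\inner}[2]{\langle #1 \,|\, #2 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Group Invariant Quantum Latin Squares\\ as Multiplication Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A quantum Latin square with rows and columns indexed by finite groups $G$ and $G'$ is $(G,G')$-invariant if translating its row or column indices leaves all inner products unchanged. \'Arnad\'ottir and Roberson proved that the isometry classes of such squares correspond bijectively to the isomorphisms between the two group algebras that preserve trace and conjugate transpose. In particular, such a square exists exactly when $G$ and $G'$ have the same irreducible degrees, counted with multiplicity. We give a short proof. Once one column of the square is identified with the standard basis of the group algebra of $G$, the square becomes a multiplication table, and its first row is the required isomorphism. Both directions of the correspondence then follow from one application of the cyclicity of trace.
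\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every finite group $G$ supplies a Latin square, namely the table with $ba^{-1}$ in row $a$ and column $b$. Musto and Vicary~\cite{MV} defined \emph{quantum Latin squares} by allowing the entries to be vectors, subject to every row and every column being an orthonormal basis. These arrays provide quantum strategies for the graph isomorphism game of~\cite{qiso}. Roberson and Schmidt~\cite{RS} studied strategies for this game that are invariant under a group, and their work led \'Arnad\'ottir and Roberson~\cite{AR} to define \emph{$(G,G')$-invariant} quantum Latin squares. All inner products in such a square are recorded in one $G\times G'$ matrix, its \emph{transformation matrix}.

The main result of~\cite{AR} (Theorem~7.5 and Corollary~7.6 there) identifies transformation matrices with the isomorphisms of group algebras that preserve trace and conjugate transpose, and determines when they exist. Its proof, the only one we know of, has several stages. Transformation matrices are first characterized by three conditions on their entries (Theorem~4.5). These conditions are then translated into statements about quasi-regular representations (Lemma~6.1) and used to derive a conjugation formula (Lemma~6.4 and Corollary~6.5). The theorem is assembled from these results.

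Here we go directly from the square to the isomorphism. Suitably normalized, every invariant square is the table
\[
\big(\Phi(b)\,a^{-1}\big)_{a\in G,\ b\in G'}
\]
for some linear map $\Phi$ between the group algebras, and the inner products of this table are the prescribed ones exactly when $\Phi(b)^\dagger\Phi(d)=\Phi(b^{-1}d)$. This one equation says that $\Phi$ respects both products and conjugate transposes. The argument needs neither the three entrywise conditions nor quasi-regular representations, and it involves no manipulation of sums over a group. We also observe that preservation of trace is automatic. As a result, the only outside fact we use is the decomposition of a group algebra into matrix algebras, and this only for the statement about degrees.

Several ingredients have appeared before. The table above, and the trace computation showing that it is invariant, occur in~\cite[Remark~6.2 and Corollary~6.5]{AR} as a way of constructing squares, and the proof of~\cite[Theorem~4.5]{AR} builds a square from one row by a related formula in coordinates. Earlier, Banica and Nechita~\cite[Definition~2.2]{BN} considered arrays formed from products of two orthogonal bases of unitaries, which they call \emph{split}. Our normalization is an instance of a principle from frame theory: vectors whose Gram matrix is invariant under a group form an orbit of that group~\cite[Theorem~10.3]{Waldron}. What we add is to normalize an arbitrary square first, so that the same trace computation also proves the converse. We do not assume any result from these works.

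The paper is arranged as follows. Section~\ref{sec:QLS} recalls the definitions, and Section~\ref{sec:algebras} contains two short lemmas on group algebras. The main theorem and its corollaries are proved in Section~\ref{sec:main}. We close by explaining why the proof also covers projective representations.

\section{Quantum Latin Squares}\label{sec:QLS}

Throughout, $G$ and $G'$ are finite groups, $e$ denotes the identity of either, and inner products are conjugate linear in the first argument.

\begin{definition}[\cite{MV,AR}]
An array $\Psi=(\psi_{a,b})_{a\in G,\,b\in G'}$ of vectors in a complex inner product space $V$ is a \emph{quantum Latin square} if each row and each column is an orthonormal basis of $V$. It is \emph{$(G,G')$-invariant} if there is a matrix $U\in\C^{G\times G'}$ such that
\begin{equation}\label{eq:invariant}
\inner{\psi_{a,b}}{\psi_{c,d}}=U_{a^{-1}c,\,b^{-1}d}\quad\text{for all } a,c\in G,\ b,d\in G'.
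\end{equation}
We then call $U$ the \emph{transformation matrix} of $\Psi$. A \emph{$(G,G')$-transformation matrix} is any matrix that arises in this way.
\end{definition}

Two squares are \emph{isometric} if a unitary map between their spaces carries each entry of the first to the corresponding entry of the second. Isometric invariant squares have the same transformation matrix.

\section{Group Algebras}\label{sec:algebras}

We identify each $a\in G$ with its matrix in the left regular representation, and we let $\Lambda_G\subseteq\C^{G\times G}$ be the span of these matrices. Thus $e=I$ and $a^\dagger=a^{-1}$, and every $M\in\Lambda_G$ is the matrix of the map $N\mapsto MN$ with respect to the basis $G$. Let $\tr$ be the trace, scaled so that $\tr(I)=1$. Since $\tr(a)=\delta_{a,e}$, the basis $G$ is orthonormal for the inner product
\[
\inner{M}{N}=\tr(M^\dagger N).
\]

Every linear map $\Lambda_{G'}\to\Lambda_G$ has a matrix $U\in\C^{G\times G'}$ with respect to the bases $G'$ and $G$. We denote the map with matrix $U$ by $\Phi_U$, so that $U_{a,b}=\inner{a}{\Phi_U(b)}$. In this notation, Equation~\eqref{eq:invariant} reads
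\begin{equation}\label{eq:invariant2}
\inner{\psi_{a,b}}{\psi_{c,d}}=\inner{a^\dagger c}{\Phi_U(b^\dagger d)}\quad\text{for all } a,c\in G,\ b,d\in G'.
\end{equation}

\begin{definition}[\cite{AR}]
A \emph{unitary isomorphism} $\Lambda_{G'}\to\Lambda_G$ is an algebra isomorphism that preserves trace and commutes with $\dagger$.
\end{definition}

The first lemma shows that the trace condition never needs to be checked.

\begin{lemma}\label{lem:conj}
If $\Phi_U$ is an algebra isomorphism, then $\Phi_U(M)=UMU^{-1}$ for all $M\in\Lambda_{G'}$. In particular, $\Phi_U$ preserves trace.
\end{lemma}
\begin{proof}
The maps $N\mapsto\Phi_U(M)\Phi_U(N)$ and $N\mapsto\Phi_U(MN)$ are equal, and their matrices are $\Phi_U(M)U$ and $UM$.
\end{proof}

For any $U\in\C^{G\times G'}$, define the \emph{table} of $U$ to be the following array of vectors in $\Lambda_G$:
\[
T^U:=\big(\Phi_U(b)\,a^\dagger\big)_{a\in G,\,b\in G'}.
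\]

\begin{lemma}\label{lem:table}
The array $T^U$ satisfies~\eqref{eq:invariant2} if and only if
\begin{equation}\label{eq:hom}
\Phi_U(b)^\dagger\Phi_U(d)=\Phi_U(b^\dagger d)\quad\text{for all } b,d\in G'.
\end{equation}
\end{lemma}
\begin{proof}
By cyclicity of trace,
\[
\inner{\Phi_U(b)a^\dagger}{\Phi_U(d)c^\dagger}
=\tr\big(a\,\Phi_U(b)^\dagger\Phi_U(d)\,c^\dagger\big)
=\inner{a^\dagger c}{\Phi_U(b)^\dagger\Phi_U(d)}.
\]
Compare this with~\eqref{eq:invariant2}, noting that the elements $a^\dagger c$ span $\Lambda_G$.
\end{proof}

\section{Existence of transformation matrices}\label{sec:main}

We can now prove the theorem of \'Arnad\'ottir and Roberson.

\begin{theorem}\label{thm:main}
A matrix $U\in\C^{G\times G'}$ is a $(G,G')$-transformation matrix if and only if $\Phi_U$ is a unitary isomorphism. In this case $U$ is unitary, $\Phi_U(M)=UMU^\dagger$ for all $M\in\Lambda_{G'}$, and the invariant squares with transformation matrix $U$ are exactly those isometric to $T^U$.

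Consequently, $\Phi_U\mapsto T^U$ gives a bijection from the unitary isomorphisms $\Lambda_{G'}\to\Lambda_G$ to the isometry classes of $(G,G')$-invariant quantum Latin squares.
\end{theorem}
\begin{proof}
Write $\Phi=\Phi_U$, and suppose first that $\Phi$ is a unitary isomorphism. Then~\eqref{eq:hom} holds, so $T^U$ satisfies~\eqref{eq:invariant2} by Lemma~\ref{lem:table}. The right side of~\eqref{eq:invariant2} equals $\inner{a^\dagger c}{I}=\delta_{a,c}$ when $b=d$, and it equals $\tr\Phi(b^\dagger d)=\delta_{b,d}$ when $a=c$. As $|G'|=|G|=\dim\Lambda_G$, all columns and rows of $T^U$ are orthonormal bases. So $T^U$ is an invariant quantum Latin square with transformation matrix $U$.

Conversely, let $\Psi$ be an invariant square with transformation matrix $U$. Its column indexed by $e$ is an orthonormal basis, so after applying an isometry we may assume that $V=\Lambda_G$ and $\psi_{c,e}=c^\dagger$ for all $c\in G$. Then~\eqref{eq:invariant2} gives
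\[
\inner{c^\dagger}{\psi_{a,b}}=\inner{\psi_{c,e}}{\psi_{a,b}}=\inner{c^\dagger a}{\Phi(b)}=\inner{c^\dagger}{\Phi(b)a^\dagger}
\]
for every $c\in G$. Hence $\Psi=T^U$, and Lemma~\ref{lem:table} shows that
\[
\Phi(M)^\dagger\Phi(N)=\Phi(M^\dagger N)
\]
for all $M,N\in G'$, and so for all $M,N\in\Lambda_{G'}$. Since $\Phi(I)=\psi_{e,e}=I$, taking $N=I$ shows that $\Phi$ commutes with $\dagger$, after which the same equation says that $\Phi$ is multiplicative. Finally, $\Phi$ maps the orthonormal basis $G'$ to the row of $\Psi$ indexed by $e$, which is an orthonormal basis. Therefore $U$ is unitary and $\Phi$ is bijective. By Lemma~\ref{lem:conj}, $\Phi$ is conjugation by $U$ and preserves trace.

The bijection follows, because every linear map $\Lambda_{G'}\to\Lambda_G$ equals $\Phi_U$ for exactly one $U$, and isometric squares have the same transformation matrix.
\end{proof}

To decide when such squares exist we use a standard fact~\cite[\S1.3 and \S6.2]{Serre}. One can choose unitary representatives $\rho_1,\dots,\rho_r$, of degrees $d_1,\dots,d_r$ say, for the equivalence classes of irreducible representations of $G$, and then $a\mapsto\bigoplus_i\rho_i(a)$ extends linearly to an algebra isomorphism
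\[
F_G:\Lambda_G\to\bigoplus_{i=1}^r M_{d_i}(\C).
\]
This map commutes with $\dagger$ because $\rho_i(a^{-1})=\rho_i(a)^\dagger$.

\begin{cor}\label{cor:existence}
There is a $(G,G')$-invariant quantum Latin square if and only if the irreducible representations of $G$ and of $G'$ have the same multiset of degrees.
\end{cor}
\begin{proof}
If there is a square, then $\Lambda_G\cong\Lambda_{G'}$ by Theorem~\ref{thm:main}. The degrees are the dimensions of the simple modules of these algebras, so they agree. Conversely, if the degrees agree, list them in the same order. Then $F_G^{-1}\circ F_{G'}$ is an algebra isomorphism commuting with $\dagger$. It preserves trace by Lemma~\ref{lem:conj}, and so Theorem~\ref{thm:main} provides a square.
\end{proof}

\begin{remark}
When the degrees agree, inserting an automorphism between $F_{G'}$ and $F_G^{-1}$ matches the isometry classes of squares with the $\dagger$-preserving automorphisms of $\bigoplus_i M_{d_i}(\C)$. For abelian groups of order $n$ these are the $n!$ permutations of the coordinates of $\C^n$. For non-abelian groups some $d_i\ge2$, and conjugating that summand by $\diag(z,1,\dots,1)$ with $|z|=1$ gives uncountably many. This recovers the counts in~\cite{AR}.
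\end{remark}

In~\cite{AR}, the name ``transformation matrix'' is also used for any matrix satisfying the three conditions of their Theorem~4.5. That theorem was the starting point of the original proof. Here it is a consequence, so Theorem~\ref{thm:main} holds under either reading of the name.

\begin{cor}
A matrix $U\in\C^{G\times G'}$ is a $(G,G')$-transformation matrix if and only if
\begin{enumerate}
\item $U$ is unitary,
\item $\overline{U_{a,y}}=U_{a^{-1},y^{-1}}$ for all $a\in G$ and $y\in G'$, and
\item $U_{ac,z}=\sum_{xy=z}U_{a,x}U_{c,y}$ for all $a,c\in G$ and $z\in G'$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main} we may assume (1). Then $\Phi_U$ has inverse $\Theta$ given by $\Theta(a)=\sum_{y}\overline{U_{a,y}}\,y$. Comparing coefficients, (2) says that $\Theta(a^\dagger)=\Theta(a)^\dagger$ and (3) says that $\Theta(ac)=\Theta(a)\Theta(c)$. By Lemma~\ref{lem:conj}, these both hold if and only if $\Phi_U$ is a unitary isomorphism, and Theorem~\ref{thm:main} applies.
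\end{proof}

\section{Discussion}

Open problem~13.3 of~\cite{AR} asks which of the results there extend to projective representations. The proof above settles this for Theorem~\ref{thm:main}, since it uses the groups only through~\eqref{eq:invariant2} and the following facts: $G$ and $G'$ are orthonormal bases of their algebras, they consist of unitaries and contain $I$, and each element of either algebra is the matrix of its own left multiplication.

Indeed, let $\sigma$ be a $2$-cocycle on $G$ with values in the unit circle and $\sigma(e,e)=1$. Represent $a\in G$ by the unitary $\lambda_a$ that sends the standard basis vector $\mathbf{e}_x$ to $\sigma(a,x)\mathbf{e}_{ax}$. Then
\[
\lambda_e=I,\qquad \tr(\lambda_a)=\delta_{a,e},\qquad \lambda_a\lambda_c=\sigma(a,c)\lambda_{ac},\qquad
\lambda_a^\dagger\lambda_c=\overline{\sigma(a,a^{-1}c)}\,\lambda_{a^{-1}c}.
\]
So the facts just listed hold for the twisted group algebra spanned by the $\lambda_a$. Do the same for $G'$ with a cocycle $\sigma'$. Equation~\eqref{eq:invariant2} becomes
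\begin{equation}\label{eq:twisted}
\inner{\psi_{a,b}}{\psi_{c,d}}=\sigma(a,a^{-1}c)\,\overline{\sigma'(b,b^{-1}d)}\;U_{a^{-1}c,\,b^{-1}d},
\end{equation}
which is the form taken by Gram matrices of projective group frames~\cite{WaldronProj}. The proofs of Lemma~\ref{lem:conj}, Lemma~\ref{lem:table} and Theorem~\ref{thm:main} apply word for word. Thus the isometry classes of quantum Latin squares satisfying~\eqref{eq:twisted} for some $U$ are in bijection with the unitary isomorphisms between the two twisted group algebras. Examples of squares built from a twisted group algebra already appear in~\cite[Theorem~2.8]{BN}.

A broader question raised in~\cite{AR} is to describe the squares in which only the moduli of the inner products are invariant. Our normalization depends on knowing the phases as well, and so it does not answer that question.

\end{document}
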